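\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Optimal error terms for subhypergraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_r(m,H)$ be the largest number of copies of a fixed $r$-uniform hypergraph $H$ in an $r$-uniform hypergraph with $m$ edges. Kuang, Sun, Wang and Zeng showed that $N_r(m,H)/m^{\rho^*(H)}$ converges, which settles a conjecture of Alon, and asked whether the convergence has a power saving. We determine the worst-case rate in every uniformity. For graphs the rate is $O(m^{-1/2})$, which is best possible. For every $r\ge3$ it is $O(1/\log\log m)$, and we construct an $r$-uniform hypergraph for which it has exactly this order. We also show that every host can be replaced, with no more edges and a relative loss of at most $\varepsilon$ in the count, by a blow-up of a template on $20|V(H)|^2/\varepsilon$ vertices. This bound is optimal up to the constant.
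\end{abstract}

\section{Introduction}

Let $r\ge2$. We call a finite simple $r$-uniform hypergraph an $r$-graph. Throughout, $H$ is a nonempty $r$-graph without isolated vertices, $h=|V(H)|$, and $\rho=\rho^*(H)$ is its fractional edge-cover number. Write $M_r(G,H)$ for the number of embeddings of $H$ into an $r$-graph $G$, that is, of injective edge-preserving maps, and put
\[
M_r(m,H)=\max_{e(G)\le m}M_r(G,H).
\]
The corresponding maximum for unlabelled copies is $N_r(m,H)=M_r(m,H)/|\Aut(H)|$. Implicit constants may depend on $H$.

Alon~\cite{Alon81} for graphs, and Friedgut and Kahn~\cite{FK} for all $r$, showed that $M_r(m,H)=\Theta(m^\rho)$. Alon~\cite{Alon86} conjectured that $M_2(m,H)/m^\rho$ has a limit. This was recently proved in all uniformities by reducing to blow-ups. Given an $r$-graph $T$, called a \emph{template}, and $\mathbf n\in\mathbb Z_{\ge0}^{V(T)}$, the \emph{complete blow-up} $T(\mathbf n)$ replaces each vertex $i$ by a class of $n_i$ vertices and each edge by a complete $r$-partite $r$-graph.

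\begin{theorem}[Kuang, Sun, Wang and Zeng~{\cite[Theorem~1.2 and Section~5]{KSWZ}}]\label{thm:old}
The limit $\Lambda_r(H)=\lim_{m\to\infty}M_r(m,H)/m^\rho$ exists and is positive. For every $0<\varepsilon<1$ and every $r$-graph $G$, some complete blow-up $G'$ of a template on $O(\varepsilon^{-3})$ vertices has $e(G')\le e(G)$ and $M_r(G',H)\ge(1-\varepsilon)M_r(G,H)$.
\end{theorem}

Their proof passes to subsequences and gives no rate of convergence. They obtained a rate in the special case $\rho=h/r$, and raised the following question.

\begin{problem}[{\cite[Problem~5.4]{KSWZ}}]\label{prob:rate}
Does every $H$ admit a $\delta>0$ with $M_r(m,H)=\Lambda_r(H)m^\rho+O(m^{\rho-\delta})$?
\end{problem}

Our first theorem strengthens both assertions of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
For every $r\ge2$ and every $r$-graph $H$ without isolated vertices,
\[
M_r(m,H)=\left(\Lambda_r(H)+O\left(\frac1{\log\log m}\right)\right)m^\rho.
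\]
Moreover, for every $0<\varepsilon<1$ and every $r$-graph $G$, some complete blow-up $G'$ of a template on at most $20h^2/\varepsilon$ vertices has $e(G')\le e(G)$ and $M_r(G',H)\ge(1-\varepsilon)M_r(G,H)$.
\end{theorem}

Neither estimate can be improved for any $r\ge3$. To state this, consider the largest value of $M_r(T(\mathbf n),H)/m^\rho$ over blow-ups of a fixed $T$ with nonempty classes and at most $m$ edges. By \cite[Proposition~3.1 and Theorem~1.2]{KSWZ}, it tends to a limit $c_H(T)$, and $\Lambda_r(H)=\sup_Tc_H(T)$. As in \cite[Section~5]{KSWZ}, let $\kappa_H(\varepsilon)$ be the least order of a template with $c_H(T)\ge(1-\varepsilon)\Lambda_r(H)$. There are finitely many templates of each order, so Theorem~\ref{thm:main} gives $\kappa_H(\varepsilon)\le20h^2/\varepsilon$.

\begin{theorem}\label{thm:sharp}
For every $r\ge3$ there is an $r$-graph $H$ without isolated vertices such that
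\[
\Lambda_r(H)-\frac{M_r(m,H)}{m^\rho}=\Theta\left(\frac1{\log\log m}\right)
\qquad\text{and}\qquad
\kappa_H(\varepsilon)=\Theta(1/\varepsilon)
\]
as $m\to\infty$ and $\varepsilon\to0$, respectively.
\end{theorem}

Thus Problem~\ref{prob:rate} has a negative answer for every $r\ge3$. In Alon's original setting the answer is positive, and one exponent works for all graphs.

\begin{theorem}\label{thm:graph}
For every graph $H$ without isolated vertices,
\[
M_2(m,H)=\Lambda_2(H)m^\rho+O(m^{\rho-1/2}).
\]
\end{theorem}

The exponent $1/2$ is best possible for the triangle, as observed at the end of \cite{KSWZ}.

Several earlier ideas enter the proofs. Our compression is a form of Zykov symmetrization~\cite{Zykov}. Like \cite[Lemma~3.3]{KSWZ}, it clones a vertex with the best ratio of copies to edges, but it needs no coloring. The example in Theorem~\ref{thm:sharp} rewards hosts that spread their edges over geometrically separated scales; a related effect for independent random variables appears in work of Bellec and Fritz~\cite{BF}. For graphs we start from the finite-core formula of \cite{KSWZ}. Blekherman and Patel~\cite{BP} and Zeng~\cite{Zeng} proved that hosts with nested neighborhoods are asymptotically optimal when both order and size are prescribed. Zeng also uses a degree cut at which non-admissible embeddings are negligible. Those results have relative error $o(1)$. To reach $m^{-1/2}$, we charge the non-admissible embeddings to the amount by which the host falls short of the optimum.

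\paragraph{Organization}
Section~\ref{sec:pre} collects the counting tools and rewrites the finite-core formula. Section~\ref{sec:hyper} proves Theorems~\ref{thm:main} and~\ref{thm:sharp}, and Section~\ref{sec:graph} proves Theorem~\ref{thm:graph}. Section~\ref{sec:end} discusses the dependence on $h$ and the questions that remain.

\section{Preliminaries}\label{sec:pre}

\subsection{Counting Bounds}

Write $\Lambda=\Lambda_r(H)$ and $\mu(m)=M_r(m,H)/m^\rho$. We use the projection bound \cite[Proposition~2.4]{KSWZ}
\begin{equation}\label{eq:proj}
M_r(G,H)\le(r!\,e(G))^{\rho^*(H)}.
\end{equation}
Sorting edges and embeddings by the classes they use gives
\begin{equation}\label{eq:blow}
e(T(\mathbf n))=\sum_{f\in E(T)}\prod_{i\in f}n_i,
\qquad
M_r(T(\mathbf n),H)=\sum_{\theta\in\Hom(H,T)}\prod_{i\in V(T)}(n_i)_{|\theta^{-1}(i)|},
\end{equation}
where $(n)_k$ is the falling factorial and $\Hom(H,T)$ is the set of maps sending edges to edges.

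Let $F$ be a graph without isolated vertices, let $\nu(F)$ be its fractional matching number, and put $\sigma(F)=|V(F)|-2\nu(F)$. It is standard that $\rho^*(F)=\nu(F)+\sigma(F)$, and that some family of disjoint edges and odd cycles covers $2\nu(F)$ vertices of $F$; see \cite[Chapter~2]{SU}. We call $F$ \emph{balanced} if $\sigma(F)=0$. The empty graph counts as balanced and as a matching. By maximality, each uncovered vertex has a covered neighbor. Applying \eqref{eq:proj} to the edges and cycles, we see that a graph $G$ of maximum degree $\Delta$ satisfies
\begin{equation}\label{eq:deg}
M_2(G,F)\le\Delta^{\sigma(F)}(2e(G))^{\nu(F)}.
\end{equation}

\subsection{Admissible Sets and Profiles}

In this subsection $r=2$. Recall from \cite[Proposition~4.1]{KSWZ} that $D:=2\rho-h$ is the maximum of $|I|-|N(I)|$ over $I\subseteq V(H)$. For $S\subseteq V(H)$, let $Z_S$ be the set of isolated vertices of $H-S$, let $B_S=H-S-Z_S$, and put $\nu_S=|V(B_S)|/2$. Since $N(Z_S)\subseteq S$, we have $|Z_S|-|S|\le D$. The set $S$ is \emph{admissible} if equality holds. By \cite[Lemma~4.3]{KSWZ}, this agrees with the definition there, namely that $B_S$ is balanced and $|Z_S|+\rho^*(B_S)=\rho$. For admissible $S$ we have $\nu_S=\nu(H)-|S|$.

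The next lemma records known properties of these sets; compare \cite{LM,Zeng}.

\begin{lemma}\label{lem:adm}
If $S$ is admissible and $A\subseteq S$, then $\sigma_S(A):=|N(A)\cap Z_S|-|A|\ge0$, with equality if and only if $S\setminus A$ is admissible. There is an admissible set $S_0$ contained in every admissible set.
\end{lemma}

\begin{proof}
We have $Z_{S\setminus A}\supseteq Z_S\setminus N(A)$, so $D\ge|Z_{S\setminus A}|-|S\setminus A|\ge D-\sigma_S(A)$. In particular, every vertex of $S$ has a neighbor in $Z_S$. The inclusion is therefore an equality, which proves the first assertion. The function $|I|-|N(I)|$ is supermodular, so its maximizers are closed under intersection. Let $I$ be the intersection of the sets $Z_S$ over all admissible $S$, and take $S_0=N(I)$. Then $I\subseteq Z_{S_0}$, so $S_0$ is admissible.
\end{proof}

A \emph{profile} $(p,c)$ consists of a finite sequence $p_1\ge\dots\ge p_k>0$, possibly empty, and a number $c\ge0$. Its \emph{mass} is $c+\sum_vp_v$. Define
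\[
W_S(p)=\sum_{\psi:S\hookrightarrow[k]}\ \prod_{z\in Z_S}\min_{u\in N(z)}p_{\psi(u)},
\qquad
\Phi_H(p,c)=\sum_{S\text{ admissible}}W_S(p)(2c)^{\nu_S},
\]
where $\psi$ ranges over injections and $0^0=1$. The function $\Phi=\Phi_H$ is homogeneous of degree $\rho$.

\begin{lemma}\label{lem:profile}
The supremum of $\Phi$ over profiles of mass $1$ is $\Lambda$.
\end{lemma}

\begin{proof}
By \cite[Corollary~1.3]{KSWZ}, $\Lambda$ is the supremum of
\[
\sum_{S\text{ admissible}}\ \sum_{\psi:S\hookrightarrow[k]}(2c)^{\nu_S}\prod_{z\in Z_S}Y_{\psi(N(z))}
\]
over all $k\ge0$ and all weights $y_A\ge0$, indexed by the nonempty sets $A\subseteq[k]$, with $c=1-\sum_A|A|y_A\ge0$. Here $Y_R=\sum_{A\supseteq R}y_A$. The numbers $p_v=Y_{\{v\}}$ sum to $1-c$ and satisfy $Y_R\le\min_{v\in R}p_v$. Conversely, given a profile, equality holds when the only nonzero weights are $y_{[j]}=p_j-p_{j+1}$, with $p_{k+1}=0$.
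\end{proof}

A \emph{term} is a pair $(S,\psi)$ with $S$ admissible, and its \emph{weight} $\omega$ is its contribution to $\Phi$. List $S$ as $u_1,\dots,u_s$ in increasing order of $\psi$, and put $t_i=p_{\psi(u_i)}$ and $\sigma_i=\sigma_S(\{u_i,\dots,u_s\})$, with $t_0=1$ and $\sigma_{s+1}=0$. Exactly $1+\sigma_i-\sigma_{i+1}$ vertices of $Z_S$ have $u_i$ as their last neighbor. Hence
\begin{equation}\label{eq:weight}
\omega=(2c)^{\nu_S}\prod_{i=1}^st_i^{1+\sigma_i-\sigma_{i+1}}
=(2c)^{\nu_S}\prod_{i=1}^st_i\prod_{i=1}^s\left(\frac{t_i}{t_{i-1}}\right)^{\sigma_i}.
\end{equation}
In particular, $W_S(p)\le(\sum_vp_v)^{|S|}$ when the mass is at most $1$.

\section{The Hypergraph Error Term}\label{sec:hyper}

\subsection{Compression}

We remove vertices one or two at a time. One class is allowed a fractional size, so that rounding is paid for only once.

\begin{proposition}\label{prop:compress}
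For every integer $L\ge2$ and every $r$-graph $G$, some complete blow-up $G'$ of a template on at most $L$ vertices satisfies $e(G')\le e(G)$ and
\[
M_r(G',H)\ge\left(1-\frac{18h^2}{L-1}\right)M_r(G,H).
\]
\end{proposition}

\begin{proof}
Put $M=M_r(G,H)$. We may assume that $M>0$ and $|V(G)|>L$. For $w\in\mathbb R_{\ge0}^{V(G)}$, define the multilinear polynomials
\[
P(w)=\sum_\phi\prod_{v\in V(H)}w_{\phi(v)},
\qquad
Q(w)=\sum_{f\in E(G)}\prod_{v\in f}w_v,
\]
where $\phi$ ranges over the embeddings of $H$ into $G$. For integral $w$, the blow-up $G(w)$ has $Q(w)$ edges and at least $P(w)$ embeddings of $H$.

We maintain a vector $w$ and a distinguished vertex $u$ with $w_u\ge1$, all other coordinates being integers. If $n$ of these other coordinates are nonzero, we require
\begin{equation}\label{eq:inv}
Q(w)\le e(G),\qquad P(w)\le M,\qquad \partial_uP(w)\le\frac{4hM}{\max\{n,L\}}.
\end{equation}
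Since $\sum_v\partial_vP(\mathbf1)=hM$, we can start with $w=\mathbf1$.

Suppose that $n\ge L$. Choose two distinct vertices $v,v'$ at random from the $n$ vertices just mentioned, and evaluate at $w$ the quantities
\[
X=w_v\partial_vP+w_{v'}\partial_{v'}P,
\qquad
Y=w_vw_{v'}\partial_v\partial_{v'}P+w_v\partial_v\partial_uP+w_{v'}\partial_{v'}\partial_uP.
\]
Euler's identity and \eqref{eq:inv} give $\mathbb EX\le2hM/n$ and $\mathbb EY\le9h(h-1)M/(n(n-1))$. Fix a pair for which both $X$ and $Y$ are at most twice these bounds.

Obtain $w^0$ from $w$ by rounding $w_u$ down and setting the coordinates $v,v'$ to zero. Put $\delta=w-w^0$, $A=\nabla P(w^0)\cdot\delta$ and $B=\nabla Q(w^0)\cdot\delta$. The coefficients of $P$ and $Q$ are nonnegative and $\delta_u<1$, so
\[
P(w)-Y\le P(w^0)+A\le P(w),\qquad Q(w^0)+B\le Q(w).
\]
There are $x\in\{u,v,v'\}$ and $t\ge\delta_x$ with $t\,\partial_xP(w^0)=A$ and $t\,\partial_xQ(w^0)\le B$. Indeed, if $A=0$, take $x=v$ and $t=\delta_v$. Otherwise choose $x$ to minimize $\partial_xQ(w^0)/\partial_xP(w^0)$ among the vertices with positive denominator.

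Add $t$ to the coordinate $x$ of $w^0$, and make $x$ the distinguished vertex. This decreases $n$ and lowers $P$ by at most $Y$. The new value of $\partial_xP$ is $\partial_xP(w^0)\le\partial_xP(w)\le4hM/n$, so \eqref{eq:inv} is preserved.

Once $n<L$, round the distinguished coordinate down. At most $L$ coordinates are nonzero, and the total decrease of $P$ is at most
\[
\frac{4hM}L+\sum_{n\ge L}\frac{18h(h-1)M}{n(n-1)}\le\frac{18h^2M}{L-1}.\qedhere
\]
\end{proof}

\subsection{Changing the Number of Edges}

A blow-up with $L$ classes can be moved between any two edge counts that are at least doubly exponential in $L$.

\begin{lemma}\label{lem:transfer}
There is a constant $C=C(H)>1$ with the following property. If $|V(T)|\le L$, $e(T(\mathbf n))\le m$ and $\min\{\log m,\log m'\}\ge C^L$, then
\[
\mu(m')\ge\frac{M_r(T(\mathbf n),H)}{m^\rho}-O(2^{-L}).
\]
\end{lemma}

\begin{proof}
Discard the empty classes. In variables $y_i$ for $i\in V(T)$ and one further variable $Y$, consider the linear forms
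\[
Y,\qquad y_i,\qquad Y-\sum_{i\in f}y_i\quad(f\in E(T)),\qquad
\rho Y-\sum_{v\in V(H)}y_{\theta(v)}\quad(\theta\in\Hom(H,T)).
\]
They are nonnegative at the point $\xi$ given by $y_i=\log n_i$ and $Y=\log m$. For the last family, this follows by summing the edge inequalities against an optimal fractional edge cover. Put $B=h2^LL^h$, and call a form \emph{small} if its value at $\xi$ is at most $\log B$. Let $\Pi$ be the polyhedron on which every small form keeps its value at $\xi$ and every other form is at least $\log B$.

The polyhedron $\Pi$ contains $\xi$ and lies in the nonnegative orthant. It is therefore the sum of its recession cone and the convex hull of its vertices. After multiplication by the denominator of $\rho$, each form has an integer coefficient vector of length $O(1)$. By Cramer's rule and Hadamard's inequality, every vertex of $\Pi$ has $Y\le(L+1)2^{O(L)}\log B\le C^L-1$, for a suitable $C$. Since $\log m\ge C^L$, some recession direction increases $Y$. Hence $Y$ takes every value from $C^L-1$ onwards on $\Pi$.

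Choose $(y',Y')\in\Pi$ with $e^{Y'}=m'/(1+2^{-L})$, and put $n_i'=\lfloor e^{y_i'}\rfloor$. In \eqref{eq:blow}, the template edges with small forms contribute at most $e^{Y'}$ edges to $T(\mathbf n')$, and the others contribute at most $L^re^{Y'}/B$. Thus $e(T(\mathbf n'))\le m'$.

Homomorphisms whose forms are not small contribute at most $L^h/B\le2^{-L}$ to $M_r(T(\mathbf n),H)/m^\rho$. For each $i$, either $y_i'=\log n_i$, or $e^{y_i'}\ge B$ and then $(n_i')_k\ge(1-2^{-L})^ke^{ky_i'}$ for $k\le h$. So every $\theta$ with a small form satisfies
\[
e^{-\rho Y'}\prod_i(n_i')_{|\theta^{-1}(i)|}\ge(1-2^{-L})^h\,m^{-\rho}\prod_i(n_i)_{|\theta^{-1}(i)|}.
\]
Summing over these $\theta$ and using \eqref{eq:proj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second assertion is Proposition~\ref{prop:compress} with $L=\lfloor20h^2/\varepsilon\rfloor$. For the first, let $m$ be large, let $m'\ge m$, and put $L=\lfloor\log\log m/\log C\rfloor$. Apply Proposition~\ref{prop:compress} and Lemma~\ref{lem:transfer} to an extremal host for $m$, and also to one for $m'$. This gives $|\mu(m)-\mu(m')|=O(1/L)$ uniformly in $m'$. Let $m'\to\infty$.
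\end{proof}

\subsection{A Slowly Converging Hypergraph}

Fix $r\ge3$ and an integer $q$ that is large in terms of $r$, and put $s=3q/2$. Let $F$ be the disjoint union of $q$ triangles, and choose vertices $c_1,c_2,c_3$ in three different triangles. Using new vertices $z,a,a',a'',b_1,b_2,b_3$, form the triples
\[
\{z\}\cup f\quad(f\in E(F)),\qquad
\{a,a',a''\},\qquad\{b_1,b_2,b_3\},\qquad
\{a,b_i,c_i\}\quad(i=1,2,3).
\]
Let $H$ be obtained by adding the same set $Y$ of $r-3$ new vertices to every triple.

Weight $1/2$ on the edges through $z$ and weight $1$ on the next two edges give a fractional edge cover of value $s+2$. A dual solution of the same value puts $1/2$ on $V(F)\cup\{a',a''\}$, puts $1/3$ on each $b_i$, and vanishes elsewhere. Hence $\rho=s+2$. Set
\[
\Lambda_0=8(r-3)!\max_{0\le x\le1}(2x)^s(1-x)^2.
\]

\begin{lemma}\label{lem:construct}
We have $\Lambda_r(H)\ge\Lambda_0$.
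\end{lemma}

\begin{proof}
Fix $0<x<1$ and an integer $J\ge1$. Put $n=(1-x)m$, $t_0=0$ and $t_j=3^{j-J-1}$ for $1\le j\le J$. On disjoint vertex sets, take the following families of triples.
\begin{itemize}
\item All triples formed by one fixed vertex and two vertices of a set $U$, where $|U|\sim\sqrt{2xm}$.
\item A family $\mathcal L_0$ of $\lfloor n/3\rfloor$ triples containing a fixed pair $A_0$.
\item For $1\le j\le J$, the family $\mathcal L_j$ of all triples with one vertex in $A_j$ and two in $U_j$, where $|A_j|\sim m^{t_j}$ and $|\mathcal L_j|\sim2n/(3J)$.
\end{itemize}
For $0\le i<j\le J$, add all triples with one vertex in each of $A_i$, $A_j\cup U_j$ and $U$. Their number is $O(m^{t_i+(1-t_j)/2+1/2})=o(m)$, since $t_j>2t_i$. Finally add $r-3$ fixed new vertices to every triple.

This host has $(1+o(1))m$ edges. To embed $H$, we may send $F$ into $U$, send $\{a,a',a''\}$ to a triple of $\mathcal L_i$ with $a$ going to $A_i$, and send $\{b_1,b_2,b_3\}$ to any triple of $\mathcal L_j$ with $j>i$. The number of these embeddings is
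\[
(1+o(1))\,12(r-3)!\,(2xm)^s\left(2\cdot\frac n3\cdot\frac{2n}3+\binom J2\left(\frac{2n}{3J}\right)^2\right).
\]
The last factor equals $(\frac23-\frac2{9J})n^2$. Let $m\to\infty$ and then $J\to\infty$.
\end{proof}

The exponents $t_j$ must at least double at each step, so a host with $m$ edges has room for only $O(\log\log m)$ levels. The next lemma shows that no other arrangement avoids this loss. In a $3$-graph $\mathcal T$, write $d(v)$ and $d(u,v)$ for degrees and codegrees, with $d(v,v)=0$. Let $t(v)$ be the number of ordered triangles in the link of $v$. Given $m$, define
\[
\pi(u,v)=\min\left\{1,\frac{d(u,v)}{\sqrt m}\right\},
\qquad
R(\mathcal T)=\sum_ud(u)\sum_{f\in\mathcal T}\prod_{v\in f}\pi(u,v).
\]

\begin{lemma}\label{lem:levels}
There is an absolute constant $c_0>0$ such that, for large $m$, every $3$-graph $\mathcal T$ with $n\le m/512$ edges satisfies
\[
R(\mathcal T)+\frac1{16}\sum_vt(v)^{4/3}\le\left(\frac23-\frac{c_0}{\log\log m}\right)n^2+O(m^{1.9}).
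\]
\end{lemma}

\begin{proof}
Call a vertex a \emph{hub} if its degree is at least $m^{0.8}$. There are at most $m^{0.2}$ hubs. Let $\mathcal T_1$ consist of the triples with at least two hubs and $\mathcal T_2$ of the remaining triples, and let $n_1,n_2$ be their sizes. Number the hubs $1,2,\dots$ so that their degrees in $\mathcal T_2$ satisfy $g_1\ge g_2\ge\cdots$.

We have $\sum_v\pi(u,v)\le2d(u)/\sqrt m$. So the inner sum in $R(\mathcal T)$ is $O(m^{0.9})$ when $u$ is not a hub. For every $u$, the triples $f\in\mathcal T_1$ contribute $O(m^{0.4}\sqrt m)$ to that sum. The degrees of the hubs in $\mathcal T_1$ add up to at most $2n_1+m^{0.6}$. Therefore
\begin{equation}\label{eq:R}
R(\mathcal T)\le2n_1n_2+\sum_ig_i\sum_{f\in\mathcal T_2}\prod_{v\in f}\pi(i,v)+O(m^{1.9}).
\end{equation}

Place hub $i$ in level $\ell\ge0$ if $2^{2^\ell}\le2i<2^{2^{\ell+1}}$, and let $G_\ell$ be the sum of the $g_i$ in level $\ell$, with $G_{-1}=0$. The triples without a hub form one further, highest level, of size $G_\infty$. These $J=O(\log\log m)$ levels partition $\mathcal T_2$, so the sum $\Sigma$ of the squares of their sizes satisfies
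\[
\Sigma\ge n_2^2/J\qquad\text{and}\qquad\Sigma\ge\sum_ig_i^2.
\]
If $f$ has no hub, or has a hub $j>2i^2$, then it lies in a higher level than $i$. Such pairs $(i,f)$ contribute at most $(n_2^2-\Sigma)/2$ to \eqref{eq:R}.

For the other pairs, let $\pi_2$ be defined like $\pi$ but from $\mathcal T_2$. If $v$ is not a hub, then $\pi(i,v)\le\pi_2(i,v)+m^{-0.3}$. Also $\sum_v\pi_2(i,v)\le2g_i/\sqrt m$. Choosing the hub of $f$ in at most $2i^2$ ways and summing over its other two vertices, we bound the contribution by
\[
\frac4m\sum_ii^2g_i^3+O(m^{1.7}).
\]
For $i$ in level $\ell$ we have $ig_i\le2\sum_{i/2<j\le i}g_j\le2(G_{\ell-1}+G_\ell)$. The main term is thus at most $(16n/m)\sum_\ell(G_{\ell-1}+G_\ell)^2\le\Sigma/8$.

By \eqref{eq:proj}, every vertex has $t(v)^{4/3}\le4d(v)^2$. A hub has $t(i)\le(2g_i)^{3/2}+O(m^{1.2})$, where the error counts triangles through other hubs. Hence $\sum_vt(v)^{4/3}\le4\Sigma+O(m^{1.9})$. Up to $O(m^{1.9})$, the left side of the lemma is now at most
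\[
2n_1n_2+\frac{n_2^2}2-\frac\Sigma8
\le\frac23n^2-\frac32\left(n_2-\frac{2n}3\right)^2-\frac{n_2^2}{8J}
\le\left(\frac23-\frac1{72J}\right)n^2.
\]
For the last step, distinguish the cases $n_2\ge n/3$ and $n_2<n/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $G$ be an extremal host with $m$ edges, where $m$ is large. For an $(r-2)$-set $Z$, let $d(Z)$ and $t(Z)$ be the numbers of edges and ordered triangles in its link graph. Then $t(Z)\le(2d(Z))^{3/2}$ and $\sum_Zd(Z)=\binom r2m$. The number of embeddings sending $Y\cup\{z\}$ onto $Z$ is at most
\begin{equation}\label{eq:crude}
36(r-2)!\,m^2t(Z)^q.
\end{equation}
Let $Z_0$ maximize $t$, and put $d=d(Z_0)$ and $n=m-d$. By Lemma~\ref{lem:construct} and the choice $x=1-1/s$, we have $M_r(G,H)\ge2^ss^{-2}m^\rho$. Summing \eqref{eq:crude}, we obtain
\[
\left(\frac{t(Z_0)}{(2m)^{3/2}}\right)^{q-1}\ge\frac1{18\,r!\,s^2}.
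\]
Since $q$ is large, it follows that $t(Z_0)\ge2m^{3/2}$ and $n\le m/512$.

For $w\in Z_0$, let $\mathcal T_w$ be the $3$-graph of sets $f\setminus Z_0$ with $f\in E(G)$ and $f\cap Z_0=Z_0\setminus\{w\}$. Let $n_w$ be its size and $t_w(v)$ its link triangle counts. The remaining $n_\circ=n-\sum_wn_w$ edges each miss at least two vertices of $Z_0$.

Consider first the embeddings that send $z$ to $w$ and $Y$ onto $Z_0\setminus\{w\}$. By injectivity, the five triples not containing $z$ go to edges of $\mathcal T_w$. In the link of $Z_0$, each vertex comes first in at most $2m\le t(Z_0)/\sqrt m$ ordered triangles. So if $a$ and $b_i$ have images $u$ and $v$, the triangle through $c_i$ has at most $\pi(u,v)t(Z_0)$ images, with $\pi$ computed in $\mathcal T_w$. Hence these embeddings number at most $12(r-3)!(2d)^sR(\mathcal T_w)$.

For $Z\ne Z_0$, let $t'(Z)$ count the ordered triangles in the link of $Z$ that avoid $Z_0$. Then $t(Z)=t'(Z)+O(d(Z))$ and $t'(Z)\le(2n)^{3/2}$. If $Z=(Z_0\setminus\{w\})\cup\{v\}$, then $t'(Z)=t_w(v)$. For every other $Z$, these triangles come from the $n_\circ$ remaining edges. Consequently
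\[
\sum_{Z\ne Z_0}t(Z)^q\le(2n)^{s-2}\left(\sum_{w,v}t_w(v)^{4/3}+2r^2n_\circ^2\right)+O(m^{s-1/2}).
\]
As $q$ is large and $n/d\le1/511$, we have $3(r-2)m^2(2n)^{s-2}\le(2d)^s/(16r^2)$. Now \eqref{eq:crude} and Lemma~\ref{lem:levels} give
\begin{align*}
M_r(G,H)&\le12(r-3)!(2d)^s\left(\sum_w\Bigl(R(\mathcal T_w)+\frac1{16}\sum_vt_w(v)^{4/3}\Bigr)+\frac{n_\circ^2}8\right)+O(m^{\rho-1/2})\\
&\le12(r-3)!(2d)^sn^2\left(\frac23-\frac{c_0}{\log\log m}\right)+O(m^{\rho-0.1})\\
&\le\Lambda_0\left(1-\frac{c_0}{\log\log m}\right)m^\rho.
\end{align*}
Thus $\Lambda=\Lambda_0$, and the first assertion follows together with Theorem~\ref{thm:main}.

Finally, let $|V(T)|\le L$ and $m'=\lceil\exp(C^L)\rceil$. Lemma~\ref{lem:transfer} gives $c_H(T)\le\mu(m')+O(2^{-L})\le\Lambda-\Omega(1/L)$ for large $L$. Hence $\kappa_H(\varepsilon)=\Omega(1/\varepsilon)$, which matches the upper bound noted in the introduction.
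\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

\subsection{Nearly Optimal Profiles}

Let $H$ be a graph, and let $b$ be the least value of $\nu_S$ over the admissible sets $S$ for which $B_S$ is not a matching. Then $b\ge3/2$. If there is no such set, all terms below that involve $b$ are to be omitted.

For a profile $(p,c)$ of mass $1$, define its \emph{gap} $\Gamma$ and two distribution functions by
\[
\Gamma=\Lambda-\Phi(p,c)\ge0,\qquad\tau(y)=\sum_{v:\,p_v\le y}p_v,\qquad\eta(y)=c+\tau(y).
\]
Write $p^{>t}$ and $p^{\le t}$ for the subsequences of entries greater than $t$ and at most $t$. We compare $(p,c)$ with $(p^{>t},\eta(t))$, in which the small entries have been moved into the clique. The first lemma measures what this gains, and the second controls what it loses.

\begin{lemma}\label{lem:slack}
Let $B$ be a balanced graph on $2\nu$ vertices, and let $(p,c)$ be a profile with $\sum_vp_v=\tau$ and mass $\eta\le1$. Then $\Phi_B(p,c)\le(2\eta)^\nu$. If $B$ is not a matching, then $\Phi_B(p,c)\le(2\eta)^\nu-\tau\eta^{\nu-1}$.
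\end{lemma}

\begin{proof}
Partition $V(B)$ into $j$ edges and some odd cycles. Let $S$ be admissible for $B$. The vector equal to $0$ on $S$, to $1$ on $Z_S$ and to $1/2$ elsewhere has total $\nu$ and sums to at most $1$ on every edge. It therefore sums to exactly $1$ on the $j$ edges and on all edges of the cycles. So the cycles lie in $B_S$, and each of the $j$ edges either lies in $B_S$ or joins $S$ to $Z_S$, in one of two directions. By \eqref{eq:weight}, the set $S$ contributes at most $\tau^{|S|}(2c)^{\nu-|S|}$. Summing over the $3^j$ patterns gives $\Phi_B\le(2\eta)^j(2c)^{\nu-j}$.

This proves the first bound, and also the second when there is an odd cycle. Otherwise, if $B$ is not a matching, some edge $zz'$ joins two of the $j$ edges. The patterns with $z\in Z_S$ and $z'\notin S$ cannot occur, which saves $\tau(\tau+2c)(2\eta)^{\nu-2}\ge\tau\eta^{\nu-1}$.
\end{proof}

\begin{lemma}\label{lem:cut}
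For every profile of mass $1$ and every $0<y\le1/2$, there is $t\in[y,2y]$ with
\[
\Phi(p^{>t},\eta(t))\ge\Phi(p,c)+\sum_SW_S(p^{>t})\,\tau(t)\eta(t)^{\nu_S-1}-O(\Gamma+y\tau(2y)),
\]
where the sum is over the admissible sets $S$ for which $B_S$ is not a matching.
\end{lemma}

\begin{proof}
For a term $(S,\psi)$, put $\sigma(t)=\sigma_S(\{u:p_{\psi(u)}\le t\})$. Independently replace each entry $p_v\le2y$ by $2y$ with probability $p_v/(2y)$, and delete it otherwise. By \eqref{eq:weight}, a term of weight $\omega$ has expected new weight
\[
\omega\prod_{i:\,t_i\le2y}(2y/t_i)^{\sigma_i-\sigma_{i+1}}
=\omega\exp\left(\int_0^{2y}\sigma(t)\frac{dt}t\right)
\ge\omega+\omega\int_y^{2y}\sigma(t)\frac{dt}t.
\]
Let $X$ be the new mass. Then $X-1$ is a sum of independent centered variables, bounded by $1$ in absolute value, with total variance at most $2y\tau(2y)$. Hence $\mathbb EX^\rho\le\mathbb Ee^{\rho(X-1)}=1+O(y\tau(2y))$. The new value of $\Phi$ is at most $\Lambda X^\rho$ by Lemma~\ref{lem:profile}. So for some $t\in[y,2y]$, the terms with $\sigma(t)>0$ have total weight $O(\Gamma+y\tau(2y))$.

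In every other term, the vertices with entries greater than $t$ form an admissible set $S$, by Lemma~\ref{lem:adm}. The vertices with entries at most $t$ then lie in $B_S$ and form an admissible set for $B_S$. These terms therefore have total weight at most
\[
\sum_{S\text{ admissible}}W_S(p^{>t})\,\Phi_{B_S}(p^{\le t},c).
\]
Now apply Lemma~\ref{lem:slack} to each $B_S$.
\end{proof}

\begin{proposition}\label{prop:tail}
There is a constant $\Gamma_0>0$ such that every profile of mass $1$ with $\Gamma\le\Gamma_0$ satisfies, for all $x,y\in(0,1]$,
\begin{align}
\tau(y)\eta(y)^{b-1}&=O(\Gamma+y\tau(2y)),\label{eq:tail1}\\
\sum_{v:\,p_v>x}\eta(p_v)^{b-1}&=O(1+\Gamma/x).\label{eq:tail2}
\end{align}
\end{proposition}

\begin{proof}
Take $\Gamma_0\le\Lambda/2$. It suffices to prove \eqref{eq:tail1} for $y$ below some positive constant. By Lemmas~\ref{lem:profile} and~\ref{lem:cut}, whenever $S$ is admissible and $B_S$ is not a matching,
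\begin{equation}\label{eq:tail0}
W_S(p^{>2y})\,\tau(y)\eta(y)^{\nu_S-1}=O(\Gamma+y\tau(2y)).
\end{equation}
This applies to $S_0$, since $B_S\subseteq B_{S_0}$ for every admissible $S$.

If $u_i\in S_0$ in \eqref{eq:weight}, then $\sigma_1,\dots,\sigma_i\ge1$ by Lemma~\ref{lem:adm}. So the terms in which a vertex of $S_0$ has entry at most $y$ have total weight $O(y)$. As $\Phi\ge\Lambda/2$, at least $|S_0|$ entries exceed some constant $2y_0>0$. For $y\le y_0$, the factor $W_{S_0}(p^{>2y})$ is thus bounded below, and
\begin{equation}\label{eq:tailS0}
\tau(y)\eta(y)^{\nu_{S_0}-1}=O(\Gamma+y\tau(2y)).
\end{equation}

Let $\delta>0$ be a small constant. If $c\ge\delta$, then \eqref{eq:tailS0} implies \eqref{eq:tail1}. Suppose that $c<\delta$. By \eqref{eq:tailS0}, we can choose constants $y_1,\Gamma_0>0$ so that $\tau(2y_1)\le\delta$. The terms that have $\nu_S>0$, or that use an entry at most $2y_1$, then have total weight $O(\delta)<\Lambda/2$. So some term with $|S|=\nu(H)$ uses only entries greater than $2y_1$. No admissible set is larger than $\nu(H)$, and hence $W_S(p^{>2y})\ge y_1^h$ for all admissible $S$ and all $y\le y_1$. Taking $\nu_S=b$ in \eqref{eq:tail0} proves \eqref{eq:tail1}.

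It follows that $\tau(2y)=O((\Gamma+y)^{1/b})=O(y^{1/b}+\Gamma/y)$. Therefore
\[
\sum_{v:\,y/2<p_v\le y}\eta(p_v)^{b-1}\le\frac2y\,\tau(y)\eta(y)^{b-1}=O(y^{1/b}+\Gamma/y).
\]
Summing over $y=1,\frac12,\frac14,\dots$ with $y>x$ gives \eqref{eq:tail2}.
\end{proof}

\subsection{The Upper Bound}

Let $G$ have $m$ edges. Number its vertices greedily, so that $v$ has maximum degree in the subgraph $G_v$ induced by $v,v+1,\dots$, and denote this degree by $p_vm$. Then $p_1\ge p_2\ge\cdots$ and $\sum_vp_v=1$. Put $\eta(y)=\sum_{p_v\le y}p_v$.

Let $K$ be a large integer, and let $m$ be large in terms of $K$. Implicit constants in this subsection do not depend on $K$. Set $x^*=K^Km^{-1/2}$. By the pigeonhole principle, some $x=K^im^{-1/2}$ with $1\le i\le K$ satisfies
\begin{equation}\label{eq:pigeon}
\eta(x)-\eta(x/K)\le\eta(x^*)/K.
\end{equation}
Let $k$ be the number of entries greater than $x$. Put $\eta_v=\eta(\max\{p_v,x^*\})$ and $p_0=\eta_0=1$. Note that $G_v$ has at most $\eta_vm$ edges.

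\begin{lemma}\label{lem:count}
We have
\[
\frac{M_2(G,H)}{m^\rho}\le\Phi(p^{>x},\eta(x))+O\left(\frac xK\Bigl(1+\sum_{v=1}^k\eta_v^{b-1}\Bigr)\right).
\]
\end{lemma}

\begin{proof}
Let $F$ be a graph without isolated vertices, and write $\nu=\nu(F)$ and $\sigma=\sigma(F)$. The \emph{density} of a set of embeddings of $F$ is its cardinality divided by $m^{\rho^*(F)}$. For $u\in V(F)$, obtain $F_u$ by deleting $u$ and the $a$ vertices that become isolated. Call $u$ \emph{tight} if $\nu(F_u)=\nu-1$. In that case $\sigma(F_u)=\sigma+1-a$ and $\rho^*(F_u)=\rho^*(F)-a$. Otherwise $\nu(F_u)\ge\nu-1/2$.

Suppose that $d=p_wm\ge\sqrt m$. By \eqref{eq:deg}, the embeddings of $F$ into $G_w$ sending $u$ to $w$ number $O(d^{|V(F)|-1}(\eta_wm/d^2)^{\nu(F_u)})$. Since $\eta_wm\le d^2$, their density is
\begin{equation}\label{eq:move}
O(p_w^{\sigma+1}\eta_w^{\nu-1})\ \text{ for every }u,
\qquad
O(m^{-1/2}p_w^\sigma\eta_w^{\nu-1/2})\ \text{ if $u$ is not tight}.
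\end{equation}

Given an embedding, scan the host vertices $1,\dots,k$ in order, keeping a residual graph that is initially $F$. Whenever the image of a vertex $u$ of the residual graph $F'$ is met, make a \emph{move} replacing $F'$ by $F'_u$. The move is tight if $u$ is tight in $F'$. An embedding of an unbalanced graph is \emph{stuck} if no initial sequence of tight moves leads to a balanced residual graph.

We claim that, for unbalanced $F$ and $0\le v\le k$, the stuck embeddings of $F$ into $G_{v+1}$ have density
\begin{equation}\label{eq:stuck}
O\left(\frac xK\,p_v^{\sigma-1}\eta_v^\nu\right).
\end{equation}
We use induction on $|V(F)|$ and sort the embeddings by the least vertex $w$ in their image. There are four cases.
\begin{itemize}
\item Those with $p_w\le x/K$ have density $O((x/K)^\sigma\eta_v^\nu)$, by \eqref{eq:deg}.
\item Those with $x/K<p_w\le x$ have density $O(x^\sigma\eta_v^\nu/K)$, by \eqref{eq:move} and \eqref{eq:pigeon}.
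\item If $w\le k$ and the first move is not tight, then \eqref{eq:move} and $m^{-1/2}\le x/K$ give density $O((x/K)p_w^\sigma\eta_w^{\nu-1})$ for each $w$.
\item If $w\le k$ and the first move is tight, then $F_u$ is unbalanced and its embedding is stuck. The $a$ isolated vertices have at most $(p_wm)^a$ images. By induction, the density is again $O((x/K)p_w^\sigma\eta_w^{\nu-1})$ for each $w$.
\end{itemize}
As $\sigma\ge1$, $x\le p_v$ and $\sum_{w>v}p_w\le\eta_v$, the claim follows.

Now scan an embedding of $H$. If an initial sequence of tight moves, on a set $S$, leads to a balanced graph, then this graph is $B_S$ and $|Z_S|+\rho^*(B_S)=\rho$. So $S$ is admissible. Each $z\in Z_S$ is mapped after all of its neighbors. Given the restriction $\psi$ of the embedding to $S$, it therefore has at most $m\min_{u\in N(z)}p_{\psi(u)}$ possible images. Since $G_{k+1}$ has $\eta(x)m$ edges, \eqref{eq:proj} shows that the embeddings with only tight moves and a balanced final residual graph have density at most $\Phi(p^{>x},\eta(x))$.

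The stuck embeddings of $H$ have density $O(x/K)$, by \eqref{eq:stuck} with $v=0$. For every remaining embedding, let $B_S$ be the last balanced residual graph reached by tight moves alone. A further move occurs, at some $w\le k$. Either it is not tight, or it leaves a stuck embedding of a graph with $\sigma=1$. In a matching every move is tight and leaves a matching, so $B_S$ is not a matching. By \eqref{eq:move} and \eqref{eq:stuck}, the density for given $S$ and $w$ is $O(W_S(p^{>x})(x/K)\eta_w^{\nu_S-1})$. Since $W_S(p^{>x})\le1$ and $\nu_S\ge b$, the lemma follows.
\end{proof}

Let $\Gamma$ be the gap of the profile $(p^{>x},\eta(x))$. Since $kx\le1$, the error in Lemma~\ref{lem:count} is $O(1/K)$. So if $\Gamma>\Gamma_0$ and $K$ is large, then $M_2(G,H)\le\Lambda m^\rho$.

Otherwise Proposition~\ref{prop:tail} applies to this profile. Its function $\eta$ agrees with ours on $[x,1]$, and at most $\tau(x^*)/x$ of its entries are at most $x^*$. Hence
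\[
\sum_{v=1}^k\eta_v^{b-1}\le\sum_{v=1}^k\eta(p_v)^{b-1}+\frac{\tau(x^*)}x\,\eta(x^*)^{b-1}=O\left(\frac{\Gamma+x^*}x\right).
\]
For a sufficiently large constant $K$, Lemma~\ref{lem:count} now gives
\begin{equation}\label{eq:upper}
\frac{M_2(G,H)}{m^\rho}\le\Lambda-\Gamma+O\left(\frac{\Gamma+x^*}K\right)\le\Lambda+K^Km^{-1/2}.
\end{equation}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By \eqref{eq:upper}, only the lower bound remains. Let $m$ be large and put $x=3m^{-1/2}$. Apply Lemma~\ref{lem:cut} with $y=x$ to a profile of gap at most $x$. This gives a profile $(p,c)$ of mass $1$ and gap $O(x)$ whose entries all exceed $x$. It has $k\le\sqrt m/3$ entries, and \eqref{eq:tail2} gives
\begin{equation}\label{eq:summable}
\sum_{v=1}^k\eta(p_v)^{b-1}=O(1).
\end{equation}
Put $n=\lfloor\sqrt{2cm}\rfloor$. Join each $v\in[k]$ to $v+1,\dots,v+\lfloor p_vm\rfloor$, and place a clique on $k+1,\dots,k+n$. The resulting graph has at most $m$ edges. The whole set $[k+n]$ is a clique in it, since $\lfloor p_vm\rfloor\ge k+n$.

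For each term $(S,\psi)$, embed $S$ by $\psi$ and embed $B_S$ into $\{k+1,\dots,k+n\}$. Then send each $z\in Z_S$ to an unused common neighbor of $\psi(N(z))$ that comes after all vertices of $\psi(N(z))$. The embedding determines the term, because $S$ consists of the vertices that are mapped into $[k]$ and have a neighbor with a later image.

There are $(2cm)^{\nu_S}-O(m^{\nu_S-1/2})$ choices for $B_S$. In the notation of \eqref{eq:weight}, let $u_i$ be the last neighbor of $z\in Z_S$. Call $z$ \emph{crowded} if it has a neighbor $u_j$ with $j<i$ and $t_j<2t_i$. The number of choices for $z$ is always at least $t_im-h-1-k$. Since $k\le t_im$, it is at least $t_im-h-1$ if $z$ is not crowded. As $t_im\ge\sqrt m$, we obtain
\begin{equation}\label{eq:lower}
\mu(m)\ge\Phi(p,c)-O(m^{-1/2})-\frac km\sum_{(S,\psi)}\ \sum_{z\text{ crowded}}\frac\omega{t_i}.
\end{equation}

We show that the double sum is $O(1)$. Fix $S$, its ordering, and $z,i,j$. If $\sigma_1,\dots,\sigma_j$ are all positive, then \eqref{eq:weight} gives $\omega/t_i=O(t_1\cdots t_s)$, and the sum over $\psi$ is $O(1)$. Otherwise let $\ell\le j$ be the largest index with $\sigma_\ell=0$. The set $S'=\{u_1,\dots,u_{\ell-1}\}$ is admissible, and $B_{S'}$ contains the path $u_jzu_i$, so $\nu_{S'}\ge b$. The last product in \eqref{eq:weight} is at most $t_j/t_\ell$, whence
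\[
\frac\omega{t_i}\le2(2c)^{\nu_S}\prod_{\ell'\ne\ell}t_{\ell'}.
\]
Summing over the maps with $\psi(u_\ell)=v$ gives $O(\eta(p_v)^{\nu_S+s-\ell})=O(\eta(p_v)^{\nu_{S'}-1})$. By \eqref{eq:summable}, the sum over $v$ is $O(1)$. Thus \eqref{eq:lower} yields $\mu(m)\ge\Lambda-O(m^{-1/2})$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The factor $h^2$ in Theorem~\ref{thm:main} is also necessary. By the inequality of Fisher and Ryan~\cite{FR}, a $K_{L+1}$-free graph with $m$ edges has at most $\binom Lh(m/\binom L2)^{h/2}$ copies of $K_h$. Since $\Lambda_2(K_h)=2^{h/2}$, every template $T$ on $L\ge h$ vertices satisfies
\[
\frac{c_{K_h}(T)}{\Lambda_2(K_h)}\le\frac{(L)_h}{(L(L-1))^{h/2}}\le\left(1-\frac1L\right)^{h(h-2)/2}.
\]
Hence $\kappa_{K_h}(\varepsilon)\ge h(h-2)/(4\varepsilon)$ for $0<\varepsilon\le1/2$.

Our results give the largest possible growth of $\kappa_H$, but they do not identify the hypergraphs for which it is bounded, as \cite[Problem~5.3]{KSWZ} asks. They also leave open \cite[Problem~5.2]{KSWZ}, on attainment by a finite core for graphs. By the proof of Lemma~\ref{lem:profile}, that problem is equivalent to the following one.

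\begin{problem}
Does $\Phi_H$ attain its supremum over the profiles of mass $1$, for every graph $H$ without isolated vertices?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Alon81} N.~Alon, On the number of subgraphs of prescribed type of graphs with a given number of edges, \emph{Israel J. Math.} 38 (1981), 116--130.

\bibitem{Alon86} N.~Alon, On the number of certain subgraphs contained in graphs with a given number of edges, \emph{Israel J. Math.} 53 (1986), 97--120.

\bibitem{BF} P.~C. Bellec and T.~Fritz, Optimizing over iid distributions and the Beat the Average game, arXiv preprint, 2024.

\bibitem{BP} G.~Blekherman and S.~Patel, Threshold graphs maximise homomorphism densities, \emph{Combin. Probab. Comput.} 33 (2024), 300--318.

\bibitem{FR} D.~C. Fisher and J.~Ryan, Bounds on the number of complete subgraphs, \emph{Discrete Math.} 103 (1992), 313--320.

\bibitem{FK} E.~Friedgut and J.~Kahn, On the number of copies of one hypergraph in another, \emph{Israel J. Math.} 105 (1998), 251--256.

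\bibitem{KSWZ} P.~Kuang, S.~Sun, Y.~Wang and J.~Zeng, Subhypergraph counts and proofs of two conjectures of Alon, arXiv:2606.18321, 2026.

\bibitem{LM} V.~E. Levit and E.~Mandrescu, Vertices belonging to all critical sets of a graph, \emph{SIAM J. Discrete Math.} 26 (2012), 399--403.

\bibitem{SU} E.~R. Scheinerman and D.~H. Ullman, \emph{Fractional Graph Theory}, Wiley, 1997.

\bibitem{Zeng} J.~Zeng, Finite-kernel extremizers in sparse extremal graph counting, arXiv:2606.23737, 2026.

\bibitem{Zykov} A.~A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}
\end{document}
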